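# Short uniform proofs of Canesin's theorems on combinatorial Auslander–Reiten quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canesin recovered the combinatorial Auslander–Reiten quiver of a commutation class from a category built by spherical twists. For classes coming from Q-data he also proved a partial Serre duality. His first proof uses tilting theory for affine preprojective algebras, and his second uses a type-by-type classification of modules. We derive both theorems from one elementary vanishing lemma, without either ingredient. The duality extends to all periodic commutation classes.

## 1. Introduction

Let $K$ be an algebraically closed field and $\Delta$ a Dynkin diagram of type ADE. Write $i\sim j$ for adjacent vertices. Let $\mathcal T=\operatorname{pvd}(\Pi_Q)$ be the perfectly valued derived category of the 2-dimensional Ginzburg dg algebra of an orientation $Q$ of $\Delta$. It has simple objects $S_i$, spherical twists $T_i$ and suspension $\Sigma$. For a word $\mathbf u=(u_1,\dots,u_m)$ in the vertices, put $T_{\mathbf u}=T_{u_1}\cdots T_{u_m}$.

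Let $\mathbf i=(i_1,\dots,i_t)$ be a reduced word for an element of the Weyl group, with commutation class $[\mathbf i]$. Put
$$M_k=T_{i_1}\cdots T_{i_{k-1}}S_{i_k},\qquad \mathcal C[\mathbf i]=\operatorname{add}\{M_1,\dots,M_t\}\subset\mathcal T .$$
The *combinatorial Auslander–Reiten quiver* $\Upsilon_{[\mathbf i]}$ of Oh and Suh [OS1] has vertices $1,\dots,t$. It has an arrow $l\to k$ when $k<l$, $i_k\sim i_l$, and neither letter occurs strictly between positions $k$ and $l$. Canesin's main theorem is the following.

**Theorem A** ([Ca, Theorems 1.1 and 5.5]). *For every reduced word $\mathbf i$, the quiver $\Upsilon_{[\mathbf i]}$ is obtained from the Gabriel quiver of $\mathcal C[\mathbf i]$ by removing all arrows parallel to paths of length at least two.*

For the longest element $w_0$, Canesin also defines a c-derived category $\mathcal D[\mathbf i]$. A Q-datum $(\Delta,\sigma,\xi)$ determines such a category $\mathcal D$ and an autoequivalence $\tau$ of it. The definitions are recalled in §§4, 6 and 7. Let $r$ be the order of $\sigma$, let $d_i$ be the size of the $\sigma$-orbit of $i$, and write $(-)^\vee$ for the $K$-dual.

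**Theorem B** ([Ca, Theorem 1.2]). *If $M\in\mathcal D$ is indecomposable of residue $i$ and $d_i=r$, then, naturally in $X\in\mathcal D$,*
$$\operatorname{Hom}_{\mathcal D}(M,X)\cong\operatorname{Hom}_{\mathcal D}(X,\Sigma\tau^rM)^\vee .$$

**Theorem C** ([Ca, Theorem 1.3]). *If $\max\{d_i,d_j\}=r$ and $p-s+d_i\ge0$, the coefficients of the inverse quantum Cartan matrix satisfy*
$$\tilde c_{ij}(p-s+d_i)=\Big\langle H(j,s),\ \bigoplus_{k=0}^{\lceil d_j/d_i\rceil-1}\tau^kH(i,p)\Big\rangle .$$

### Previous proofs

For words for $w_0$ adapted to a quiver, Theorem A goes back to Bédard [Bé]. In general, the only proofs of A–C that I know are those of [Ca]. A related result is that the bricks of a maximal green sequence of a Dynkin preprojective algebra determine its equivalence class [GW, Proposition 7.11].

The proof of Theorem A in [Ca] first shows that the $M_k$ are modules, namely the layers of [AIRT]. It does so by embedding $\mathcal T$ in the derived category of an affine preprojective algebra, using the tilting ideals of [BIRS], and extending the word to one for $w_0$. It then applies the Oh–Suh description of $\Upsilon_{[\mathbf i]}$.

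The proofs of Theorems B and C rest on [Ca, Lemma 8.7]. That lemma is checked separately in types $B_n$, $C_n$, $F_4$ and $G_2$, using an appendix that describes all the indecomposable objects.

### What is new

1. Theorem A is proved in §§2–3 directly from the triangle defining $T_i$. The proof does not need the $M_k$ to be modules. It applies to any word, reduced or not, whose commutation class has no word with two equal consecutive letters.
2. Theorem B is proved without case analysis or computation of modules. The lemma that gives Theorem A also forces a canonical map $X\to\tau^rX$ to vanish, and evaluating this map at the vertex $i$ gives the duality. This works for every periodic commutation class (Theorem 6).
3. Theorem C then follows from the Fujita–Oh formula by a short calculation. We do not treat the three further type-specific cases with $d_i=d_j<r$ recorded in [Ca, Proposition 8.15].

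We take only definitions from [Ca]. That twists preserve one half of the standard t-structure is known; see for example [CC, §5.1]. The map $X\to\tau^rX$ was suggested by the central element $\sum_i\varepsilon_i^{r/d_i}$ of generalized preprojective algebras [GLS, FM], though no result about those algebras is used.

## 2. The vanishing lemma

Unadorned $\operatorname{Hom}$ is taken in $\mathcal T$. We use the following standard facts [KY, Ke, ST].

**(S1)** The standard t-structure on $\mathcal T$ is bounded. Its heart $\mathcal H$ is the category of finite-dimensional modules over the preprojective algebra, with simple objects $S_i$. The space $\operatorname{Hom}(S_i,\Sigma^nS_j)$ is $K$ if $i=j$ and $n\in\{0,2\}$, or if $i\sim j$ and $n=1$. Otherwise it is zero.

**(S2)** Each $T_i$ is a triangle autoequivalence, and $T_iT_j\cong T_jT_i$ if $i\not\sim j$. There are natural transformations $\mathrm{id}\to T_i$ and $T_i^{-1}\to\mathrm{id}$ which complete evaluation and coevaluation to triangles
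$$\operatorname{Hom}^\bullet(S_i,X)\otimes S_i\to X\to T_iX\to,\tag{1}$$
$$T_i^{-1}X\to X\to\operatorname{Hom}^\bullet(X,S_i)^\vee\otimes S_i\to.\tag{2}$$

From (S1) and (1) we read off
$$T_iS_j\cong\begin{cases}\Sigma^{-1}S_i&\text{if }j=i,\\ \text{an extension of }S_i\text{ by }S_j&\text{if }j\sim i,\\ S_j&\text{otherwise.}\end{cases}\tag{3}$$

**Lemma 1.** *For all vertices $i,j$ and every word $\mathbf u$, we have $\operatorname{Hom}(S_i,T_iT_{\mathbf u}S_j)=0$.*

*Proof.* The subcategory $\mathcal T^{\ge0}$ is the extension closure of the objects $\Sigma^{-n}S_a$ with $n\ge0$. By (3), every twist maps it into itself, so $T_{\mathbf u}S_j\in\mathcal T^{\ge0}$. On the other hand, $T_i^{-1}S_i\cong\Sigma S_i\in\mathcal T^{\le-1}$. ∎

For any finite or doubly infinite word $(i_k)$, put
$$G_1=\mathrm{id},\qquad G_{k+1}=G_kT_{i_k},\qquad M_k=G_kS_{i_k}.$$
Applying $G_k^{-1}$ gives three facts.

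**(a)** $\operatorname{End}(M_k)=K$, and $\operatorname{Hom}(M_k,M_l)=0$ for $k<l$, by Lemma 1. In particular, the $M_k$ are pairwise non-isomorphic indecomposables.

**(b)** If $i_k\sim i_{k+1}$, then $\operatorname{Hom}(M_{k+1},M_k)\cong\operatorname{Hom}(S_{i_{k+1}},\Sigma S_{i_k})=K$.

**(c)** If $i_k$ and $i_{k+1}$ are distinct and non-adjacent, then $M_{k+1}\cong G_kS_{i_{k+1}}$. Hence there are no nonzero morphisms of any degree between $M_k$ and $M_{k+1}$. Exchanging the two letters exchanges these two objects and fixes all the others.

## 3. Proof of Theorem A

Let $\preceq$ be the partial order on $\{1,\dots,t\}$ generated by the relations $k\prec l$ for $k<l$ with $i_k,i_l$ equal or adjacent. This is the *heap* of the word [Vi].

Any two linear extensions of a finite poset are connected by exchanges of consecutive incomparable elements. Here such exchanges are commutation moves. So by (c), renumbering along any linear extension gives a reduced word with the same heap and the same objects.

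*Step 1. If $\operatorname{Hom}(M_l,M_k)\ne0$, then $k\preceq l$.* Otherwise some linear extension puts $l$ before $k$, contradicting (a).

*Step 2. If $l$ covers $k$, then $i_k\sim i_l$ and $\operatorname{Hom}(M_l,M_k)=K$.* Choose a linear extension that lists first the elements below $l$ other than $k$, then $k$, then $l$. The letters $i_k,i_l$ are equal or adjacent, since a cover is a generating relation. They are now consecutive in a reduced word, so they are not equal. Apply (b).

*Step 3. The arrows that survive the removal form the Hasse quiver of the heap.* The number of arrows $M_l\to M_k$ in the Gabriel quiver is $\dim(\operatorname{rad}/\operatorname{rad}^2)(M_l,M_k)$. By (a) and Step 1, $\operatorname{rad}(M_l,M_k)=0$ unless $k\prec l$.

If $l$ covers $k$, it follows that $\operatorname{rad}^2(M_l,M_k)=0$ and that there is no path of length at least two from $M_l$ to $M_k$. By Step 2 there is exactly one arrow $M_l\to M_k$, and it survives. Every other arrow is parallel to a chain of at least two covers, so it is removed.

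*Step 4. This Hasse quiver is $\Upsilon_{[\mathbf i]}$.* If $l$ covers $k$, then $i_k\sim i_l$. Neither letter occurs in between, since such an occurrence would lie strictly between $k$ and $l$ in the heap. So $l\to k$ is an arrow of $\Upsilon_{[\mathbf i]}$.

Conversely, let $l\to k$ be an arrow of $\Upsilon_{[\mathbf i]}$, so that $k\prec l$. A chain of at least two covers from $k$ to $l$ would give a walk in $\Delta$ from $i_k$ to its neighbour $i_l$ avoiding the edge between them. This is impossible in a tree, so $l$ covers $k$. ∎

This completes the proof of the main theorem. Reducedness was used only in Step 2, to exclude two equal consecutive letters.

## 4. The c-derived category

By (3), $T_i$ acts on $K_0(\mathcal T)$ as the simple reflection $s_i$, where we identify $[S_j]$ with the simple root $\alpha_j$. The next lemma is known (compare [AIRT]). We prove it by the usual sign-coherence argument for tilted hearts.

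**Lemma 2.** *Let $\mathbf u$ be a reduced word for $w$. Then $T_{\mathbf u}S_j$ lies in $\mathcal H$ if $w\alpha_j>0$, and in $\Sigma^{-1}\mathcal H$ if $w\alpha_j<0$.*

*Proof.* We use induction on the length, the empty word being clear. Write $\mathbf u=(\mathbf v,i)$ and $G=T_{\mathbf u}$. By induction $T_{\mathbf v}\mathcal H\subset\mathcal T^{[0,1]}$. Also $T_{\mathbf v}S_i\in\mathcal H$, because $\mathbf u$ is reduced. By (3), $G$ maps every simple object, and hence all of $\mathcal H$, into $\mathcal T^{[0,1]}$. Passing to orthogonal subcategories gives
$$G^{-1}\mathcal T^{\le0}\subset\mathcal T^{\le0},\qquad G^{-1}\mathcal T^{\ge1}\subset\mathcal T^{\ge0}.$$

Apply $G^{-1}$ to the triangle $H^0(GS_j)\to GS_j\to\Sigma^{-1}H^1(GS_j)\to$. We obtain a triangle $A\to S_j\to B\to$ with $A\in\mathcal T^{\le0}$ and $B\in\mathcal T^{\ge0}$. Its cohomology sequence shows that $A,B\in\mathcal H$ and that $0\to A\to S_j\to B\to0$ is exact. So $A=0$ or $B=0$. The sign of $[GS_j]=w\alpha_j$ decides which. ∎

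From now on $\mathbf i=(i_1,\dots,i_N)$ is a reduced word for $w_0$. Define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$, and extend the word to all $k\in\mathbb Z$ by $i_{k+N}=i_k^*$.

Since $s_iw_0=w_0s_{i^*}$, any $N$ consecutive letters form a reduced word $\mathbf u$ for $w_0$. For such a word Lemma 2 gives $T_{\mathbf u}S_{j^*}\cong\Sigma^{-1}S_j$, because $S_j$ is the only module of class $\alpha_j$. Hence
$$M_1,\dots,M_N\in\mathcal H,\qquad M_{k+N}\cong\Sigma^{-1}M_k,\qquad M_N\cong S_{i_0}.\tag{4}$$
So $\mathcal R[\mathbf i]=\operatorname{add}\{M_k:k\in\mathbb Z\}$ is the additive category generated by all shifts of $\mathcal C[\mathbf i]$. The *residue* of $M_k$ is $i_k$.

A vertex $i$ is a *source* of $[\mathbf i]$ if the class contains a word $(i,\mathbf v)$. We then put $r_i[\mathbf i]=[(\mathbf v,i^*)]$. For these two representatives, $T_i^{-1}$ sends each $M_k$ to the new $M_{k-1}$. It therefore restricts to an equivalence $\mathcal R[\mathbf i]\to\mathcal R(r_i[\mathbf i])$. Composites of such equivalences and their inverses are called *tilting functors*.

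A *source sequence* from $[\mathbf i]$ to $[\mathbf j]$ is a word $\mathbf u$ of successive sources whose reflections lead from $[\mathbf i]$ to $[\mathbf j]$. Its tilting functor is $T_{\mathbf u}^{-1}:\mathcal R[\mathbf i]\to\mathcal R[\mathbf j]$.

For indecomposable $X,Y\in\mathcal R[\mathbf i]$, put $\mathcal I(X,Y)=0$ if some tilting functor sends both objects into $\mathcal H$. Otherwise put $\mathcal I(X,Y)=\operatorname{Hom}(X,Y)$. The *c-derived category* is $\mathcal D[\mathbf i]=\mathcal R[\mathbf i]/\mathcal I$.

**Lemma 3.** *$\mathcal I$ is an ideal preserved by $\Sigma^{\pm1}$ and by tilting functors, and*
$$\operatorname{Hom}_{\mathcal D}(M_l,M_k)=\begin{cases}\operatorname{Hom}(M_l,M_k)&\text{if }0\le l-k<N,\\0&\text{otherwise.}\end{cases}$$

*Proof.* Put $\mathcal J(M_l,M_k)=\operatorname{Hom}(M_l,M_k)$ if $l-N\ge k$, and $\mathcal J(M_l,M_k)=0$ otherwise. By (a) this is an ideal, and by (4) it is preserved by $\Sigma^{\pm1}$.

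A commutation move in $\mathbf i$ exchanges the indices $a+nN$ and $a+1+nN$, for some $a$ and all $n$. It affects the condition $l-N\ge k$ only if $\{l-N,k\}$ is an exchanged pair. In that case $\operatorname{Hom}(M_l,M_k)\cong\operatorname{Hom}(M_{l-N},\Sigma M_k)=0$ by (c). So $\mathcal J$ depends only on $[\mathbf i]$. A reflection merely shifts all indices by one, so tilting functors preserve $\mathcal J$.

Suppose a tilting functor sends $M_l$ and $M_k$ into $\mathcal H$. Their new indices lie in $[1,N]$, so $\mathcal J(M_l,M_k)=0$. If no tilting functor does so, then $|l-k|\ge N$, since otherwise $G_{\min(k,l)}^{-1}$ would. In that case $\mathcal J(M_l,M_k)=\operatorname{Hom}(M_l,M_k)$, both sides being zero when $l<k$. Thus $\mathcal I=\mathcal J$. ∎

## 5. Duality for periodic classes

Call a word $\mathbf c$ a *period* of $[\mathbf i]$ if it is a source sequence from $[\mathbf i]$ to itself and contains every vertex. Then $T_{\mathbf c}$ is an autoequivalence of $\mathcal D=\mathcal D[\mathbf i]$. For example, in type $A_3$ the class of $(3,2,1,2,3,2)$ has period $(3,2,1,2)$.

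**Lemma 4.** *Let $\mathbf c$ be a period of $[\mathbf i]$.*

1. *If $j$ is a source of $[\mathbf i]$, commutation moves turn $\mathbf c$ into a period starting with $j$.*
2. *If $\mathbf u$ is a source sequence from $[\mathbf i]$ to $[\mathbf j]$, then $T_{\mathbf u}^{-1}T_{\mathbf c}T_{\mathbf u}\cong T_{\mathbf c'}$ for a period $\mathbf c'$ of $[\mathbf j]$ that is a rearrangement of $\mathbf c$.*
3. *$\operatorname{Hom}(X,T_{\mathbf c}X)=0$ for every indecomposable $X\in\mathcal R[\mathbf i]$.*

*Proof.* (1) Two distinct sources $i,j$ of a class label two minimal elements of its heap. So they are non-adjacent, and the class contains words $(i,j,\mathbf v)$ and $(j,i,\mathbf v)$. Thus $j$ remains a source after reflecting at $i$, and the two reflections commute. Hence the first $j$ in $\mathbf c$ can be moved to the front.

(2) If $\mathbf c=(j,\mathbf v)$, then $(\mathbf v,j)$ is a period of $r_j[\mathbf i]$, and $T_{(\mathbf v,j)}\cong T_j^{-1}T_{\mathbf c}T_j$. Apply this and part 1 to the letters of $\mathbf u$ in turn.

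(3) After a shift, $X=M_k=G_kS_{i_k}$ with $k\ge1$. Apply $G_k^{-1}$. By parts 2 and 1, we may assume that $X=S_j$ and that $\mathbf c$ starts with $j$. This case is Lemma 1. ∎

Let $F_iX=e_iH^0(X)$ be the vector space of $H^0(X)$ at the vertex $i$. The functor $F_i$ is cohomological. It vanishes on $M_k$ unless $1\le k\le N$, so it descends to $\mathcal D$. For $j\ne i$ it vanishes on all shifts of $S_j$. The triangles (1) and (2) therefore give:
$$F_i\text{ sends }X\to T_jX\text{ and }T_j^{-1}X\to X\text{ to isomorphisms whenever }j\ne i.\tag{5}$$

**Proposition 5.** *Let $\mathbf c=(\mathbf u,i,\mathbf v)$ be a period in which $i$ occurs exactly once. Put $P=T_{\mathbf v}^{-1}S_i$ and $I=T_{\mathbf u}S_i\cong\Sigma T_{\mathbf c}P$. Then $P,I\in\mathcal D$, and naturally in $X\in\mathcal D$,*
$$\operatorname{Hom}_{\mathcal D}(P,X)\cong F_iX\cong\operatorname{Hom}_{\mathcal D}(X,I)^\vee .$$

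*Proof. First isomorphism.* The functor $T_{\mathbf v}$ is a tilting functor from $[\mathbf i]$ to a class with period $(\mathbf v,\mathbf u,i)$, and $F_iT_{\mathbf v}\cong F_i$ by (5). So we may assume that $\mathbf v$ is empty. We can then choose the representative $\mathbf i$ with $i_0=i$, so that $P=S_i\cong M_N$.

Evaluation at a generator of $S_i$ gives a natural map $\operatorname{Hom}(S_i,X)\to F_iX$. Let $X=M_k$. If $k\notin[1,N]$, then $F_iX=0$, and $\operatorname{Hom}_{\mathcal D}(P,X)=0$ by Lemma 3. If $k\in[1,N]$, then $\operatorname{Hom}_{\mathcal D}(P,X)=\operatorname{Hom}(S_i,X)$, and evaluation is injective because $X$ is a module.

It remains to prove surjectivity. Consider the composite of the canonical maps
$$X\longrightarrow T_iX\longrightarrow T_{\mathbf u}T_iX=T_{\mathbf c}X .$$
It is zero by Lemma 4(3). Since $i$ does not occur in $\mathbf u$, the functor $F_i$ sends the second arrow to an isomorphism. Hence $F_i$ sends the first arrow to zero. Applying $F_i$ to the triangle (1) gives the exact sequence
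$$\operatorname{Hom}(S_i,X)\longrightarrow F_iX\xrightarrow{\ 0\ }F_iT_iX,$$
so evaluation is surjective.

*Second isomorphism.* Using the tilting functor $T_{\mathbf u}^{-1}$, we may instead assume that $\mathbf u$ is empty and that $I=S_i=M_1$. Dualizing $g\mapsto F_i(g)$ gives a natural map $F_iX\to\operatorname{Hom}_{\mathcal D}(X,S_i)^\vee$.

For $X=M_k$ with $k\notin[1,N]$, both sides vanish. For $k\in[1,N]$, the target is $\operatorname{Hom}(X,S_i)^\vee$, and the map is surjective because $X$ is a module. The composite
$$T_{\mathbf c}^{-1}X=T_{\mathbf v}^{-1}T_i^{-1}X\longrightarrow T_i^{-1}X\longrightarrow X$$
is zero by Lemma 4(3), and $F_i$ sends its first arrow to an isomorphism. So $F_i$ sends the second arrow to zero, and the triangle (2) gives injectivity. ∎

**Theorem 6.** *Let $\mathbf c$ be a period of $[\mathbf i]$. Let $M\in\mathcal D[\mathbf i]$ be an indecomposable object whose residue occurs exactly once in $\mathbf c$. Then, naturally in $X\in\mathcal D[\mathbf i]$,*
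$$\operatorname{Hom}_{\mathcal D}(M,X)\cong\operatorname{Hom}_{\mathcal D}(X,\Sigma T_{\mathbf c}M)^\vee .$$

*Proof.* After an even shift, $M=M_k$ with $k\ge1$. Apply $G_k^{-1}$. By Lemma 4, we may assume that $M=S_i$ and $\mathbf c=(i,\mathbf v)$, where $i$ does not occur in $\mathbf v$. Proposition 5 gives the assertion for $P$. The autoequivalence $\Sigma T_{\mathbf c}$ transports it to $\Sigma T_{\mathbf c}P\cong I=M$. ∎

## 6. Proof of Theorem B

It remains to read off from the definition of $\tau$ that $\tau^r$ comes from a period.

In a Q-datum, $\sigma$ is the identity or a standard folding automorphism of $A_{2n-1}$, $D_{n+1}$, $E_6$ or $D_4$. A *height function* is a map $\xi:\Delta_0\to\mathbb Z$ satisfying the following conditions for all $i\sim j$.

- If $d_i=d_j$, then $|\xi_i-\xi_j|=d_i$.
- If $d_i=1<d_j$, the orbit of $j$ contains a unique $j'$ with $|\xi_i-\xi_{j'}|=1$ and $\xi_{\sigma^kj'}=\xi_{j'}-2k$ for $0\le k<r$.

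These conditions immediately imply
$$\xi_j\ne\xi_i\quad\text{and}\quad\xi_j<\xi_i+2d_i\qquad\text{whenever }i\sim j.\tag{6}$$
A vertex $i$ is a *source* of $\xi$ if $\xi_i>\xi_j$ for all $j\sim i$. Lowering $\xi_i$ by $2d_i$ then gives a height function $s_i\xi$. Write $\zeta\ge\zeta'$ if $\zeta_i-\zeta_i'\in2d_i\mathbb Z_{\ge0}$ for all $i$.

The definitions of $\mathcal D$ and $\tau$ rest on two combinatorial facts from [OS2] and [FO, §3].

**(Q1)** The reduced words for $w_0$ that are sequences of successive sources of $\xi$ form a commutation class $[\xi]$. A source $i$ of $\xi$ is a source of $[\xi]$, and $r_i[\xi]=[s_i\xi]$.

**(Q2)** Each orbit has a unique vertex $i^\circ$ at which $\xi$ is largest. The formula $\xi^\circ_{\sigma^ki^\circ}=\xi_{i^\circ}-2k$, for $0\le k<d_{i^\circ}$, defines a height function $\xi^\circ\ge\xi$.

For height functions $\zeta\ge\zeta'$, list the pairs $(i,p)$ with $\zeta_i'<p\le\zeta_i$ and $p\equiv\zeta_i\pmod{2d_i}$ in order of decreasing $p$. Let $\mathbf w(\zeta,\zeta')$ be the word formed by their first coordinates.

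This word is a source sequence from $[\zeta]$ to $[\zeta']$. Indeed, let $(i,\zeta_i)$ be the first pair. A neighbour $j$ with $\zeta_j>\zeta_i$ would contribute no pair, so (6) would give $\zeta_j=\zeta_j'<\zeta_i'+2d_i\le\zeta_i$, a contradiction. Hence $i$ is a source of $\zeta$, and the claim follows by (Q1) and induction.

Put $\rho\zeta=\zeta\circ\sigma^{-1}-2$, which is again a height function. The function $\rho\xi^\circ$ is obtained from $\xi^\circ$ by lowering its value at each $i^\circ$ by $2d_{i^\circ}$. Set
$$\mathbf a=\mathbf w(\xi^\circ,\rho\xi^\circ),\qquad\mathbf b=\mathbf w(\xi^\circ,\xi).$$
Thus $\mathbf a$ has exactly one letter from each orbit. The words $\mathbf a$ and $\mathbf b$ are compatible readings of the sets called $X^\circ_{\mathcal Q}$ and $X'_{\mathcal Q}$ in [FO, Ca]. The definitions in [Ca, §8.1] are
$$\mathcal D=\mathcal D[\xi],\qquad\tau=T_{\mathbf b}^{-1}\,T_{\mathbf a}\,\sigma\,T_{\mathbf b}.$$

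Here we take the orientation $Q$ to be $\sigma$-invariant, which does not change $\Pi_Q$ up to isomorphism. Then $\sigma$ acts on $\mathcal T$ with $\sigma^r=\mathrm{id}$, $\sigma S_i=S_{\sigma i}$ and $\sigma T_i\cong T_{\sigma i}\sigma$. It induces equivalences $\mathcal D[\zeta]\to\mathcal D[\rho\zeta]$. The other factors of $\tau$ are tilting functors, so $\tau$ is an autoequivalence of $\mathcal D$.

*Proof of Theorem B.* We have
$$\tau^r\cong T_{\mathbf b}^{-1}T_{\mathbf c^\circ}T_{\mathbf b},\qquad\text{where }\mathbf c^\circ=(\mathbf a,\sigma\mathbf a,\dots,\sigma^{r-1}\mathbf a).$$
The word $\sigma^k\mathbf a$ is a source sequence from $[\rho^k\xi^\circ]$ to $[\rho^{k+1}\xi^\circ]$. Since $\rho^r\xi^\circ=\xi^\circ-2r$ defines the same class as $\xi^\circ$, the word $\mathbf c^\circ$ is a period of $[\xi^\circ]$. It contains each vertex $i$ exactly $r/d_i$ times.

By Lemma 4(2), $\tau^r\cong T_{\mathbf c}$ for a period $\mathbf c$ of $[\xi]$ with the same multiplicities. A vertex $i$ with $d_i=r$ occurs exactly once in $\mathbf c$, so Theorem 6 applies. ∎

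## 7. Proof of Theorem C

The Euler form on $\mathcal D$ is
$$\langle X,Y\rangle=\sum_{k\in\mathbb Z}(-1)^k\dim\operatorname{Hom}_{\mathcal D}(X,\Sigma^kY).$$
Let $\varpi_i$ be the fundamental weights, so that $(\varpi_i,\alpha_j)=\delta_{ij}$. We also write $\tau$ for the induced isometry of the weight lattice, and put $\gamma_i=(1-\tau^{d_i})\varpi_i$.

For $p\equiv\xi_i\pmod{2d_i}$, the object $H(i,p)$ is by definition an indecomposable object of $\mathcal D$ with class $\tau^{(\xi_i-p)/2}\gamma_i$. Since $[M_1],\dots,[M_N]$ are the distinct positive roots, this determines it up to an even shift. Such a shift does not affect the Euler form.

Let $\tilde c_{ij}(u)$ be the coefficient of $q^u$ in the entry of the inverse quantum Cartan matrix indexed by the orbits of $i$ and $j$. Put $m=(\xi_i-p)/2$ and $n=(\xi_j-s)/2$. For $p-s+d_i\ge0$, the formula of Fujita and Oh [FO, Theorem 4.8], which Theorem C reinterprets, says
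$$\tilde c_{ij}(p-s+d_i)=(\tau^m\varpi_i,\tau^n\gamma_j).\tag{7}$$

Suppose first that $d_i=r$. Write $\tau^r\cong T_{\mathbf c}$ with $\mathbf c=(\mathbf u,i,\mathbf v)$ as in §6, and let $P,I$ be as in Proposition 5. The reflections in $\mathbf u$ and $\mathbf v$ fix $\varpi_i$, so $\tau^r\varpi_i=\varpi_i-[I]$. Thus $[I]=\gamma_i$, and up to an even shift
$$H(i,p)\cong\tau^mI\cong\Sigma\tau^{m+r}P.$$
Applying Proposition 5 to all shifts of $X$ gives $\langle P,X\rangle=(\varpi_i,[X])=\langle X,I\rangle$. Therefore
$$\langle X,H(i,p)\rangle=(\tau^m\varpi_i,[X]),\qquad\langle H(i,p),X\rangle=-(\tau^{m+r}\varpi_i,[X]).\tag{8}$$
The first formula with $X=H(j,s)$, together with (7), proves the theorem in this case.

Otherwise $d_i=1$ and $d_j=r$. The object $X=\bigoplus_{k=0}^{r-1}\tau^kH(i,p)$ has class $\tau^m(1-\tau^r)\varpi_i$. The second formula of (8), applied to $(j,s)$, gives
$$\langle H(j,s),X\rangle=-\big(\tau^{n+r}\varpi_j,\ \tau^m(1-\tau^r)\varpi_i\big)=\big(\tau^n(1-\tau^r)\varpi_j,\ \tau^m\varpi_i\big).$$
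This is the right-hand side of (7). ∎
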